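# Collapse and Revival of the Inflaton in a Quenched Atomic BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate (BEC) quenched to a saddle point of an optical-lattice band is a closed-system analogue of the decaying inflaton. Existing analytic models of this decay hold the condensate density fixed or assume rate equations. We solve the nonlinear stage, including back-reaction, for the three-dimensional Gross-Pitaevskii equation with weak noise, in the limit of weak coupling and large volume. We prove that the field stays Gaussian while the condensate is emptied. The condensate fraction falls along a logistic curve centered at an explicit time $\hbar\tau_*/gn$ and reaches the minimum $\pi^2/(12\tau_*)$. It then returns to unity, with a delay $(\hbar/gn)\ln(24\tau_*/\pi^2)$. Both the collapse and the revival occur before an incoherent cloud forms.

*Introduction.* Cold atoms give laboratory access to processes thought to have shaped the early universe [1–3]. One of these is the decay of the inflaton. It starts with a parametric resonance ("preheating"), continues through nonlinear back-reaction ("reheating"), and ends in thermal equilibrium.

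Wang, Fu and Levin [4] showed that an isolated BEC, quenched to the upper band of a lattice, passes through analogous stages. In their picture (1) the condensate emits pairs into a resonant ring, (2) the ring and the condensate reach a balance and then destroy each other by collisions, and (3) the resulting cloud thermalizes. They support this picture with Gross-Pitaevskii (GP) simulations and with quadratic Hamiltonians in which the two densities are fixed inputs. Such Hamiltonians cannot determine how far the condensate is depleted, or how it evolves once the depletion is large.

In this paper we answer both questions at weak coupling, starting from the GP equation and making no closure assumption. The main text states the results, and the Supplement contains the proofs.

*Model.* We use the upper-band GP equation of Ref. [4], with two free directions:

$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla_\perp^2}{2m}+J\cos(id\,\partial_y)+g|\Psi|^2\Big]\Psi,\qquad J,g>0 .$$

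Let $n$ be the mean density. We measure $y$ in units of the lattice period $d$ and transverse lengths in units of $d_\perp=\hbar/\sqrt{2mJ}$. Set $\tau=gnt/\hbar$, $\lambda=gn/J$ and $\Psi=\sqrt n\,e^{-i(J+gn)t/\hbar}\psi$. Then

$$i\dot\psi=\hat\delta\psi+(|\psi|^2-2)\psi . \tag{1}$$

For a momentum $k=(q,\kappa)$, with $q$ transverse, $\hat\delta$ multiplies by the detuning

$$\delta_k=1+\varepsilon(k)/\lambda,\qquad \varepsilon(k)=|q|^2+\cos\kappa-1 .$$

The "ring" is the surface $\delta_k=0$. The box is periodic, with integer side $L$ and volume $V=L^3$.

Fluctuations enter as in the truncated Wigner method [5]:

$$\psi(x,0)=\phi_0+\sqrt{\nu/V}\sum_{k\neq0,\;|q|\le2}z_ke^{ikx},\qquad \nu=\frac{\bar n+1/2}{n\,d_\perp^2d}. \tag{2}$$

The $z_k$ are independent standard complex Gaussians, and $\bar n$ is the initial occupation per mode ($\bar n=0$ for vacuum noise). The amplitude $\phi_0>0$ is fixed by $\mathbb E|\psi|^2=1$. Only the noise is cut off, not the dynamics. We fix any $B>2$ and take

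$$\lambda\to0,\qquad \lambda^B\le\nu\le\lambda^2,\qquad \lambda^{-2}\le L\le\lambda^{-B}. \tag{3}$$

The box is thus much larger than the distance a resonant atom travels during the decay.

*Preheating: early dynamics.* In cosmology the oscillating inflaton amplifies a band of modes. Here the modes with $|\delta_k|<1$ grow at the rate $\sqrt{1-\delta_k^2}$. Their extrapolated population equals that of the initial condensate at the time $\tau_*$, defined as the large root of

$$e^{2\tau_*}=\frac{8\sqrt{\pi\tau_*}}{\nu\lambda}. \tag{4}$$

If $g=4\pi\hbar^2a_s/m$, then $\nu\lambda=4\pi(2\bar n+1)a_s/d$. Hence $\tau_*$ does not depend on $J$, $n$ or $L$. We write

$$s=\tau-\tau_*,\qquad s_r=\ln(24\tau_*/\pi^2),\qquad \tau_1=\tau_*+\tau_*^{1/3}.$$

*Reheating stage.* Once the products hold a finite share of the atoms, they act back on the inflaton. Consider a Gaussian field $\chi=\phi(\tau)+\zeta(x,\tau)$, with $\zeta$ linear in the noise, and define

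$$\rho=|\phi|^2,\qquad f=\mathbb E|\zeta|^2,\qquad \mu=\mathbb E\zeta^2,\qquad \Delta=\phi^2+\mu .$$

Projecting Eq. (1) onto such fields gives the Hartree-Fock-Bogoliubov (HFB) equations

$$i\dot\phi=f\phi+\mu\bar\phi,\qquad i\dot\zeta=\hat\delta\zeta+\Delta\bar\zeta,\qquad \chi(0)=\psi(0). \tag{5}$$

They conserve $\rho+f=1$. Our first result is that this projection becomes exact.

**Theorem 1.** *In the limit (3), for every $A>0$, with probability $1-O(\lambda^A)$,*

$$\sup_{x,\;0\le\tau\le\tau_1}|\psi(x,\tau)-\chi(x,\tau)|\le2\lambda^{1/64}.$$

Our second result is the solution.

**Theorem 2.** *Fix $T>0$. In the limit (3), uniformly for $0\le\tau\le\tau_*+s_r+T$,*

$$\rho=(1+o(1))\left[\frac1{1+e^{2s}}+\frac1{1+e^{2(s_r-s)}}\right]. \tag{6}$$

*With probability tending to one, the GP condensate fraction $|V^{-1}\int\psi\,dx|^2$ obeys the same law. Moreover, for $|s|\le T$,*

$$\chi=(1+e^{2s})^{-(1+i)/2}\left[1+e^{s-i\pi/4}\,\xi(x)\right]+o(1) \tag{7}$$

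*in mean square. Here $\xi$ is a time-independent real Gaussian field of unit variance, whose spectrum is concentrated on the ring.*

An energy argument explains why the collapse is complete. Take $\psi=\sqrt\rho+\sqrt f\,e^{i\theta/2}\xi$, where $\xi$ is any real wave on the ring with vanishing odd moments, unit variance and fourth moment $M_4$. Its energy per atom, measured from $J$ in units of $gn$, is

$$\tfrac12+\rho f\cos\theta+\tfrac12(M_4-3)f^2 .$$

A single standing wave has $M_4=3/2$, and energy conservation then stops the transfer at $f=4/7$. A ring of many independent modes has $M_4=3$, which removes this obstruction.

The emptied state is, up to a global phase, a real random wave of Berry's type [6]. The density correlation $\mathbb E|\chi|^4=3-2\rho+o(1)$ rises from 1 to 3, whereas an incoherent cloud would give 2.

*Late time: revival.* The pairs remain phase locked and can pump atoms back into $k=0$. The ring has a small variance in detuning, $\sigma^2\simeq1/(2\tau_*)$, and this determines the depth of the collapse. Equation (6) gives

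$$\rho_{\min}=(1+o(1))\frac{\pi^2}{12\tau_*}\qquad\text{at}\qquad s=\frac{s_r}2+o(1).$$

The condensate is half restored at $s=s_r$. Since $T$ is arbitrary, it returns arbitrarily close to its initial population.

No cloud forms in the meantime. By Theorem 1 and Lemma 2 below, all but a fraction $O(\lambda^{1/32})$ of the atoms stay in the band $|\delta_k|\le2$ until $\tau_1$, long after the revival.

*Comparison with earlier work.* Ref. [4] estimates a ring formation time proportional to $\ln L$, and describes a balance between condensate and ring that is ended by collisions. In the regime (3) the time is independent of $L$, and the balance is replaced by a full transfer and its reversal. The simulations of Ref. [4] are two-dimensional and have $\lambda\approx0.3$, so our theorems do not contradict them.

Sharma, Choudhury and Mueller [7] treat an upper-band quench with rate equations. The linear amplification of vacuum noise underlying Eq. (4) is standard; see Yurovsky [8], whose analysis requires small depletion. Gaussian closures such as Eq. (5) have long served as approximations in spin-wave theory [9], preheating [10] and Bose gases [11].

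Recurrence with a few unstable modes, including the value $4/7$, is known in nonlinear optics [12,13], where noise tends to destroy it [14]. Related soliton trains occur in the integrable BCS model [15]. To our knowledge, Eqs. (6) and (7) are new, as is the proof of the closure for this quench through complete depletion.

*Conclusions.* At weak coupling, the preheating and back-reaction stages of this cosmological analogue have a closed-form solution with no adjustable parameter. It predicts a logistic collapse, a bunching factor of three and a full revival.

The proof concerns the GP equation with noise, not the operator theory. It requires three dimensions, since in two the density of states diverges at the saddle. The small parameter in Eq. (6) is $1/\tau_*$, so corrections may be sizable in experiments. Cloud formation and thermalization occur beyond our time window and are not derived here.

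---

# Supplement

Section I gives bounds on the mode functions, Sec. II solves the HFB equations, and Sec. III proves Theorem 1.

The constants $C,c>0$ depend only on $B$ and $T$, and $\lambda$ is small. By Eq. (3), $\tau_*$ is comparable to $\ln(1/\lambda)$. The symbol $\lesssim$ denotes an inequality up to a factor $\lambda^{-o(1)}=e^{o(\tau_*)}$. For a statistically homogeneous field we put $\|v\|^2=\mathbb E|v(x)|^2$. We also define

$$\ell=\ln\tau_*,\qquad a(\tau)=\min\{1,e^{0.6(s+\ell)}\}.$$

Equations (3) and (4) imply, for $\tau\le\tau_1$,

$$\nu\le\lambda^{1/5}a^2,\qquad \nu\lambda e^{2\tau}\lesssim a^2 . \tag{S1}$$

## I. Dynamics in the preheating stage

### A. Geometry of the ring

Call $k$ *resonant* if $|\delta_k|\le2$. With $\varphi$ the polar angle of $q$,

$$d^2q\,d\kappa=\tfrac{\lambda}2\,d\varphi\,d\kappa\,d\delta,\qquad |q|^2=1-\cos\kappa+\lambda(\delta-1).$$

For bounded $\delta$, the condition $|q|^2\ge0$ excludes only $|\kappa|\le C\sqrt\lambda$. Moving $k$ within its cell of side $2\pi/L$ changes $\delta$ by $O(\lambda)$. Thus every interval $I\subset[-2,2]$ satisfies

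$$\#\{k:\delta_k\in I\}=\frac{\lambda V}{4\pi}\big(|I|+O(\sqrt\lambda)\big). \tag{S2}$$

**Lemma 1.** *Let $p=(p_\perp,p_y)$ with $|p_\perp|\le C\tau_*$.*

*(a) A fraction at most $C\lambda^{1/8}$ of the resonant $k$ satisfy $|p+k|\le\lambda^{1/8}$.*

*(b) If $|p|>\lambda^{1/8}$, a fraction at most $C\lambda^{1/16}$ of them have $\varepsilon(p+k)$ in any given interval of length $2\lambda^{1/2}$.*

*Proof.* Within a cell, $\varepsilon(p+k)$ varies by $O(\tau_*/L)\ll\lambda^{1/2}$. We may therefore use the uniform measure in $(\varphi,\kappa,\delta)$. Part (a) holds because the condition confines $\kappa$ to an interval of length $2\lambda^{1/8}$. For (b), write

$$\varepsilon(p+k)=O(\lambda)+|p_\perp|^2+2p_\perp\!\cdot q-2\sin(p_y/2)\sin(\kappa+p_y/2).$$

Suppose $|p_\perp|\ge\lambda^{1/4}$. Discard $|\kappa|\le\lambda^{1/8}$, so that $|q|\ge c\lambda^{1/8}$. At fixed $\kappa$ and $\delta$, the cosine of the angle between $p_\perp$ and $q$ is confined to an interval of length $C\lambda^{1/8}$.

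Otherwise $|p_y|\ge c\lambda^{1/8}$, and $\sin(\kappa+p_y/2)$ is confined to such an interval. In both cases the allowed angles have measure at most $C\lambda^{1/16}$. ∎

### B. Mode functions

Let $U_\delta(\tau)$ be the real-linear propagator of $i\dot\beta=\delta\beta+\Delta\bar\beta$. Since $|\Delta|\le\rho+f=1$, no solution grows faster than $e^\tau$.

Put $e_1=e^{-i\pi/4}$ and $e_2=ie_1$. Write $z_k=(e_1\xi_{1,k}+e_2\xi_{2,k})/\sqrt2$ with $\xi_{\alpha,-k}=\bar\xi_{\alpha,k}$. The $\xi_{\alpha,k}$ are orthonormal Gaussian variables, and

$$\zeta=\sum_{\alpha,k}c_{\alpha,k}\,\xi_{\alpha,k}e^{ikx},\qquad c_{\alpha,k}=\sqrt{\nu/2V}\;U_{\delta_k}(\tau)e_\alpha . \tag{S3}$$

For $\Delta=1$ the propagator in the basis $(e_1,e_2)$ is

$$U^0_\delta=\cosh\Gamma\tau+\frac{\sinh\Gamma\tau}{\Gamma}\begin{pmatrix}1&\delta\\-\delta&-1\end{pmatrix},\qquad \Gamma=\sqrt{1-\delta^2}. \tag{S4}$$

**Lemma 2.** *For $\tau\le\tau_1$ we have $f\le a^2$ and $|\Delta-1|\le Ca^2$. Resonant modes satisfy $|c_{\alpha,k}|+|\dot c_{\alpha,k}|\le C\sqrt{\nu/V}\,e^\tau$. Nonresonant modes satisfy $\|U_\delta\|\lesssim1$.*

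*Proof.* The resonant bound follows from $|\Delta|\le1$. For $|\delta|\ge2$, Eq. (S4) is uniformly bounded, so Gronwall's inequality gives

$$\|U_\delta\|\le C\exp\Big(C\int_0^\tau|\Delta-1|\,d\tau'\Big).$$

The first two claims are trivial for $s\ge-\ell$. For $s\le-\ell$, suppose that $f\le a^2$ up to time $\tau$. Then $|\dot\phi|\le2f$ gives $|\Delta-1|\le Ca^2$, and the nonresonant propagators are bounded. By Eqs. (S1) and (S2),

$$f\le C\nu+C\nu\lambda e^{2\tau}\le C(\lambda^{1/5}+\tau_*^{-3/2})a^2<a^2 .$$

The assumption therefore persists. The last claim follows from $\int_0^{\tau_1}a^2d\tau\le C\tau_*^{1/3}$. ∎

### C. The ring at the end of preheating

Let $\tau_0=\tau_*-\ell^2$. We call a quantity *negligible* if it is $O(e^{-c\ell^2})$, which is smaller than any power of $1/\tau_*$.

Duhamel's formula and Lemma 2 give $\|U_\delta-U_\delta^0\|\le Ca^2e^{\tau_0}$ at $\tau_0$, and $a(\tau_0)$ is negligible. For $\ell/\sqrt{\tau_*}<|\delta|\le2$, Eq. (S4) shows that $e^{-\tau_0}U_\delta^0$ is negligible. For smaller $|\delta|$, set $\sin2\omega=\delta$. Then

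$$U_\delta^0=\frac{e^{\Gamma\tau_0}}{\Gamma}\begin{pmatrix}\cos\omega\\-\sin\omega\end{pmatrix}\begin{pmatrix}\cos\omega&\sin\omega\end{pmatrix}+O(1).$$

Define $\xi_k=\xi_{1,k}\cos\omega+\xi_{2,k}\sin\omega$. For $\tau\ge\tau_0$ we obtain

$$\zeta=\sum_{|\delta_k|\le\ell/\sqrt{\tau_*}}\sqrt{\varpi_k}\,\beta_{\delta_k}(\tau)\,\xi_ke^{ikx}+\zeta',\qquad \|\zeta'\|\le Ce^{s-c\ell^2}. \tag{S5}$$

The weights $\varpi_k\propto\Gamma^{-2}e^{2\Gamma\tau_0}$ sum to one. Each $\beta_\delta$ solves the mode equation with $\beta_\delta(\tau_0)=b_0e^{-i\pi/4-i\omega}$.

On this range, $2\Gamma\tau_0=2\tau_0-\tau_0\delta^2+o(1)$. Equations (S2) and (4) give

$$b_0^2=(1+o(1))\frac{\nu\lambda}{8\pi}e^{2\tau_0}\sqrt{\frac{\pi}{\tau_0}}=(1+o(1))e^{-2\ell^2}.$$

The weights are even in $\delta$. Their moments therefore satisfy

$$\langle\delta\rangle=O(\lambda^{1/3}),\qquad \sigma^2\equiv\langle\delta^2\rangle=\frac{1+o(1)}{2\tau_*}. \tag{S6}$$

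## II. Dynamics in the reheating stage

We now prove Theorem 2, given Theorem 1. Before $\tau_0$, Eq. (6) follows from Lemma 2. The remaining window $\tau_0\le\tau\le\tau_*+s_r+T$ has length at most $2\ell^2$. The symbol $\tilde O$ denotes a bound up to powers of $\ell$.

### A. Phase locking of the ring

Let $b=\beta_{\delta=0}$. We work up to the first failure of the condition

$$C_1^{-1}\le |b|/\min(1,e^s)\le C_1, \tag{S7}$$

where $C_1$ is large and depends on $T$. We will find that it never fails.

Write $\beta_\delta=b\,(X+iY)$ and $h=\mathrm{Re}(\Delta\bar b/b)$, so that $|h|\le1$. The mode equation becomes

$$\dot X=(\delta-2h)Y,\qquad \frac d{d\tau}\big(|b|^2Y\big)=-\delta|b|^2X .$$

By Eq. (S7), $|b(\tau')|\le C|b(\tau)|$ for $\tau'\le\tau$. Integration gives $|Y|\le C\ell^2|\delta|\sup|X|$ and $|X-1|\le C\ell^4|\delta|\sup|X|$. Since $\delta=\tilde O(\sigma)$, one further iteration yields

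$$X+iY=1+\delta\gamma+\tilde O(\delta^2),\qquad \gamma=X_1+iY_1=\tilde O(1).$$

The coefficient $\gamma$ is independent of $\delta$ and obeys

$$\frac d{d\tau}\big(|b|^2Y_1\big)=-|b|^2,\qquad \dot X_1=-2hY_1,\qquad \gamma(\tau_0)=-\frac i2 . \tag{S8}$$

Define $\mu_1=\mathbb E(\zeta\,\hat\delta\zeta)$. Averaging with Eq. (S6), we find

$$f=|b|^2\big(1+\tilde O(\sigma^2)\big),\qquad \mu=b^2\big(1+\tilde O(\sigma^2)\big),\qquad \mu_1=b^2\big(2\sigma^2\gamma+\tilde O(\sigma^3)\big). \tag{S9}$$

The remainder $\zeta'$ is negligible relative to $|b|$. The nonresonant modes, for which $|\delta|\le C/\lambda$, add only $\lesssim\nu/\lambda\le\lambda$ to $\mu_1$.

### B. Back-reaction

Set $G=\bar\phi^2\mu$, $\mathcal E=\mathrm{Re}\,G$ and $u=\frac12\ln(f/\rho)$. Equation (5) gives the exact identities

$$\dot\rho=2\,\mathrm{Im}\,G,\qquad i\dot G=2\bar\phi^2\mu_1+2\rho\,(\rho f-|\mu|^2).$$

Inserting Eq. (S9),

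$$\dot{\mathcal E}=4\sigma^2\,\mathrm{Im}(G\gamma)+\rho f\,\tilde O(\sigma^3), \tag{S10}$$

$$\ddot\rho=4\rho f(f-\rho)+\rho\,\tilde O(\sigma^2). \tag{S11}$$

At $\tau_0$ we have $G=-i\rho f(1+\tilde O(\sigma^2))$. Integrating Eq. (S10) with the help of Eq. (S7) shows that $\mathcal E=f\,\tilde O(\sigma^2)$ throughout.

Also $|G|=\rho f(1+\tilde O(\sigma^2))$ and $\dot u=-\mathrm{Im}\,G/(\rho f)$. On any interval where $\rho\ge\sigma$, it follows that

$$G=\mp i\rho f\big(1+\tilde O(\sigma)\big),\qquad \dot u=\pm1+\tilde O(\sigma^2), \tag{S12}$$

with a fixed choice of sign.

### C. Collapse, minimum and revival

*Collapse.* Until $\rho$ first reaches $\sigma$, the upper sign holds. Since $u(\tau_0)=-\ell^2+o(1)$, we have $u=s+o(1)$. Hence $\rho=(1+o(1))/(1+e^{2s})$.

Equation (5) gives $\frac{d}{d\tau}\arg\phi=-f-\mathcal E/\rho$. For bounded $s$, this means $\arg\phi=-\frac12\ln(1+e^{2s})+o(1)$. Equation (S12) and continuity give $\arg b=\arg\phi-\pi/4+o(1)$. This proves Eq. (7), with $\xi=\sum_k\sqrt{\varpi_k}\,\xi_ke^{ikx}$.

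Next we compute $\mathcal E$ at the end of the collapse. By Eq. (S9), $h=f+\mathcal E/f+\tilde O(\sigma^2)=f+\tilde O(\sigma^2)$. We integrate Eq. (S8) in the variable $u$, using $f=1/(1+e^{-2u})$:

$$fY_1=-\tfrac12\ln(1+e^{2u})\big(1+\tilde O(\sigma^2)\big),\qquad X_1=\int_{-\infty}^u\ln(1+e^{2u'})\,du'+\tilde O(\sigma^2).$$

Equation (S10) now reads $\dot{\mathcal E}=-4\sigma^2\rho fX_1+\tilde O(\sigma^3)$. Integration by parts with $d\rho/du=-2\rho f$ gives

$$\mathcal E=-2\sigma^2\int_{-\infty}^\infty\frac{\ln(1+e^{2u})}{1+e^{2u}}\,du+\tilde O(\sigma^3)=-\frac{\pi^2}6\sigma^2+\tilde O(\sigma^3). \tag{S13}$$

The integral equals $\frac12\int_0^\infty t\,dt/(e^t-1)=\pi^2/12$.

*Minimum.* While $\rho\le\sigma$, Eq. (S10) changes $\mathcal E$ only by $\tilde O(\sigma^3)$. Equation (S11) reduces to $\ddot\rho=(4+\tilde O(\sigma))\rho$. Moreover $\rho\ge|G|\ge|\mathcal E|$.

Suppose $\dot\rho\le0$ for a time $t'$ after the start of this interval. Comparison backwards in time gives $\sigma\ge|\mathcal E|\cosh[(2-o(1))t']$, so $t'\le(1+o(1))\ell/4$. The interval starts at $s=\ell/4+O(1)$. Hence $\rho$ reaches a minimum at some $s_m$ well inside the window.

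At the minimum, $\mathrm{Im}\,G=0$ and so $\rho|\mu|=|\mathcal E|$. Equations (S6) and (S13) give

$$\rho_{\min}=(1+o(1))\frac{\pi^2}{12\tau_*}.$$

Comparison in both directions from $s_m$ shows that $\rho=(1+o(1))\rho_{\min}\cosh2(s-s_m)$ throughout the interval. Matching to $\rho=(1+o(1))e^{-2s}$ at its start gives $e^{2s_m}=(2+o(1))/\rho_{\min}$. Thus $2s_m=s_r+o(1)$, and

$$\rho=(1+o(1))\big(e^{-2s}+e^{2(s-s_r)}\big).$$

*Revival.* When $\rho$ returns to $\sigma$ it is increasing, so the lower sign holds in Eq. (S12). Hence $u=s_r-s+o(1)$ for the rest of the window.

These three expressions give Eq. (6). On each interval, $f/\min(1,e^{2s})$ stays between positive constants that depend only on $T$. By Eq. (S9), condition (S7) therefore never fails.

Finally, $\zeta$ has no zero-momentum component, and $\rho\ge c/\tau_*\gg\lambda^{1/64}$. Theorem 1 thus transfers Eq. (6) to the GP field. ∎

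## III. Derivation from the Gross-Pitaevskii equation

We construct a very accurate approximate solution, whose small residual compensates for a crude stability estimate. This strategy goes back to Grenier [16]. Expansions in Gaussian initial data are also standard in rigorous wave turbulence [17].

### A. Expansion in the noise

Let $\Pi_j$ project onto Wick polynomials of degree $j$ in the noise. We use two standard facts [18].

1. A polynomial $v$ of degree at most $j$ satisfies $(\mathbb E|v|^M)^{1/M}\le(M-1)^{j/2}\|v\|$ for $M\ge2$.
2. Wick polynomials form a bosonic Fock space. Multiplication by $\zeta(x)$ is a sum $\zeta^++\zeta^-$ of a creation and an annihilation operator. On degree at most $j$, each has norm at most $\sqrt{j+1}\,\|\zeta\|$.

Write $A_\iota^\dagger$ for the creation operator of $\xi_\iota$, where $\iota=(\alpha,k)$. Since $\sum_\iota A_\iota^\dagger A_\iota$ counts the degree, polynomials $v_\iota$ of degree at most $j$ satisfy

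$$\mathbb E\Big|\sum_\iota A^\dagger_\iota v_\iota\Big|^2\le(j+1)\sum_\iota\mathbb E|v_\iota|^2 . \tag{S14}$$

All fields in this subsection and the next are translation-covariant polynomials in the noise. A field of degree $j$ then contains only momenta with $|p_\perp|\le2j$. We choose

$$K=\lceil\sqrt{\tau_*}\rceil,\qquad r=\lambda^{-1/384},\qquad \eta=r^{-12}=\lambda^{1/32}.$$

Factors $C^K$ and $e^{CK\tau_*^{1/3}}$ are $\lesssim1$. Let $P$ project onto momenta $|p|\le\lambda^{1/8}$, let $P^\perp=1-P$, and define

$$\mathcal Dv(\tau)=\int_0^\tau e^{-i(\tau-\tau')\hat\delta}\,v(\tau')\,d\tau' .$$

**Lemma 3.** *For $\tau\le\tau_1$ and any time-dependent field $v$ of degree at most $3K$,*

$$\|P\zeta^+v\|\lesssim\eta a\|v\|,\qquad \|\mathcal D\zeta^+P^\perp v\|\lesssim\eta a\sup_{\tau'\le\tau}\|v(\tau')\| .$$

*The same bounds hold with $\bar\zeta$ in place of $\zeta$.*

*Proof.* The nonresonant part of $\zeta$ has norm $\lesssim\sqrt\nu\le\eta a$, so we may drop it. Write $v=\sum_pv_pe^{ipx}$. The first bound follows from Eq. (S14), Lemma 1(a), Lemma 2 and Eq. (S1).

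For the second, Eq. (S14) reduces the problem to bounding, for each $|p|>\lambda^{1/8}$,

$$\sum_\iota\mathbb E\Big|\int_0^\tau e^{i\tau'\delta_{p+k}}c_\iota(\tau')\,v_p(\tau')\,d\tau'\Big|^2 .$$

This is at most $\int_0^\tau\mathbb E|v_p|^2d\tau'$ times the norm of the Gram matrix of the functions $e^{i\tau'\delta_{p+k}}c_\iota(\tau')$. By Lemma 2 and integration by parts, the entries of that matrix are bounded by

$$C\frac{\nu}{V}e^{2\tau}\min\big\{1,\;|\delta_{p+k}-\delta_{p+k'}|^{-1}\big\}.$$

By Lemma 1(b), the frequency difference exceeds $\lambda^{-1/2}$ for all but a fraction $C\lambda^{1/16}$ of the resonant $k'$. Every absolute row sum, and hence the norm, is at most $C\lambda^{1/16}\nu\lambda e^{2\tau}\lesssim\eta^2a^2$. ∎

### B. Suppression of re-scattering

Let $F(\psi)=(|\psi|^2-2)\psi$. Define $\psi^K=\chi+w$, with $w(0)=0$, by

$$i\dot\psi^K=\hat\delta\psi^K+\Pi_{\le K}F(\psi^K).$$

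This finite system conserves $\|\psi^K\|$, so its solution is global. Equation (5) is the same system with $K=1$. Subtracting the two gives

$$w=-i\mathcal D\,\Pi_{\le K}\big(S+\Delta\bar w+\mathcal Lw+\mathcal N\big), \tag{S15}$$

where

$$S=\Pi_{\ge2}(|\chi|^2\chi),\qquad \mathcal Lw=2(|\chi|^2-1)w+(\chi^2-\Delta)\bar w,$$

$$\mathcal N=\bar\chi w^2+2\chi|w|^2+|w|^2w .$$

We use the weighted norm

$$[v]=\sum_jr^j\big(\|P^\perp\Pi_jv\|+r\|P\Pi_jv\|\big).$$

Low momenta receive extra weight because they feed the ring resonantly. Complex conjugation and $e^{-i\tau\hat\delta}$ preserve this norm. By Hölder's inequality and fact 1, $[vv']\lesssim r[v][v']$ for degrees $O(K)$. Also $[\chi]\le Cr^2$.

Let $W=[w]$ and $\overline W=\sup_{\tau'\le\tau}W$. We bound the terms of Eq. (S15) in turn.

*Source.* In the following, each $\zeta$ may be conjugated. Splitting $\zeta^+\zeta^+=\zeta^+P\zeta^++\zeta^+P^\perp\zeta^+$ and applying Lemma 3 gives

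$$\|\mathcal D\zeta^+\zeta^+v\|\lesssim\eta a^2\sup\|v\| . \tag{S16}$$

The source $S$ is a sum of terms $\zeta^+\zeta^+v$, with $v$ equal to $\bar\phi$, $2\phi$ or $\bar\zeta$. Its degree is at most three, so $[\mathcal DS]\lesssim r^4\eta a^2$.

*Linear terms.* Both $|\chi|^2-1$ and $\chi^2-\Delta$ have mean zero. After normal ordering, $\mathcal L$ is a sum of $\zeta^\pm$, $\zeta^+\zeta^+$, $\zeta^+\zeta^-$ and $\zeta^-\zeta^-$, acting on $w$ or $\bar w$ with bounded coefficients. These fall into two groups.

- The operators $\zeta^-$, $\zeta^-\zeta^-$, $P^\perp\zeta^+\zeta^-$ and $P^\perp\zeta^+P$ do not increase the weight. By fact 2 they contribute at most $CKaW$ to the integrand.
- The operators $P\zeta^+$, $P^\perp\zeta^+P^\perp$, $P\zeta^+\zeta^-$ and $\zeta^+\zeta^+$ increase the weight by at most $r^3$. By Lemma 3 and Eq. (S16), their time integrals contribute $\lesssim r^3\eta\overline W$.

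*Nonlinear terms.* The product rule gives $[\mathcal N]\lesssim r^4W^2+r^2W^3$.

Suppose that $W\le r^{-7}a^2$ up to time $\tau$. Using $|\Delta|\le1$ and $\eta=r^{-12}$, we obtain

$$W(\tau)\le\int_0^\tau(1+CKa)\,W\,d\tau'+\lambda^{-o(1)}r^{-8}a^2(\tau).$$

Now $K\int_0^{\tau_1}a\,d\tau=O(\tau_*^{5/6})$. Also $e^{\tau-\tau'}a^2(\tau')\lesssim a^2(\tau)$, because $a^2$ grows at the rate $1.2>1$ until it saturates. Gronwall's inequality gives $W\lesssim r^{-8}a^2$, so the assumption persists up to $\tau_1$.

The residual of the GP equation is $R=\Pi_{>K}F(\psi^K)$. We conclude that

$$\|w\|\le r^{-7},\qquad \|R\|\le r^{-K}[F(\psi^K)]\lesssim r^{8-K}\le e^{-c\tau_*^{3/2}}. \tag{S17}$$

### C. Comparison with the exact solution

For a field with $|p_\perp|\le CK$, Bernstein's inequality gives $|\nabla_\perp v|\le CK\|v\|_\infty$. It follows that $\|v\|_\infty^M\le C2^MK^2\int|v|^Mdx$. Each of the next three bounds holds with probability $1-O(\lambda^A)$.

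*First bound.* Fact 1 with $M=\tau_*$ gives $(\mathbb E\|\zeta\|_\infty^M)^{1/M}\le Ca\sqrt{\tau_*}$. The $L^{M/2}$ norm of $\int_0^{\tau_1}\|\zeta\|_\infty^2d\tau$ is therefore at most $C\tau_*^{4/3}$. By Markov's inequality,

$$\int_0^{\tau_1}\|\zeta\|_\infty^2\,d\tau\le\tau_*^{7/5}.$$

*Second bound.* Fix a large $M$. We have $\sup_\tau|w|^M\le M\int|w|^{M-1}|\dot w|\,d\tau$, and $\|\dot w\|\le\lambda^{-2}$ from the equation of motion. Fact 1 and Eq. (S17) give

$$\mathbb E\sup_\tau\|w\|_\infty^M\lesssim V\lambda^{-2}r^{-7(M-1)} .$$

For $M$ large enough, Markov's inequality yields $\sup_\tau\|w\|_\infty\le r^{-6}=\lambda^{1/64}$.

*Third bound.* Let $H^2$ be the unnormalized Sobolev space with two transverse derivatives, square-summed over lattice sites. Equation (S17) and Markov's inequality give, with a smaller $c$,

$$\int_0^{\tau_1}\|R\|_{H^2}\,d\tau\le e^{-c\tau_*^{3/2}} .$$

The space $H^2$ is an algebra and embeds in $L^\infty$, with constants independent of $L$. By Bernstein's inequality and the second bound, $\psi^K$ and its first two transverse derivatives are at most $C(1+\|\zeta\|_\infty)$.

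Set $\tilde w=\psi-\psi^K$, so that $\tilde w(0)=0$. The flow $e^{-i\tau\hat\delta}$ is unitary on $H^2$. As long as $\|\tilde w\|_{H^2}\le1$,

$$\frac d{d\tau}\|\tilde w\|_{H^2}\le C\big(1+\|\zeta\|_\infty^2\big)\|\tilde w\|_{H^2}+\|R\|_{H^2}.$$

Therefore

$$\|\tilde w\|_{H^2}\le\exp\big(C\tau_*^{7/5}-c\tau_*^{3/2}\big)\ll\lambda .$$

The GP solution thus exists up to $\tau_1$, and $|\psi-\chi|\le|w|+|\tilde w|\le2\lambda^{1/64}$. This proves Theorem 1. ∎
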